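\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\title{Homogeneous structures with prescribed reducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{abstract}
Thomas' conjecture of 1991, that a countable homogeneous structure in a finite relational language has only finitely many reducts, was recently refuted. We show that the whole lattice of reducts of such a structure can be prescribed with great freedom. Apart from its least element, it can be the submodule lattice of any finitely generated module over a countable ring of positive characteristic. In particular, it can be any distributive algebraic lattice with countably many compact elements and a compact top. Finitely bounded structures realize the ideal lattices of all finitely presented rings of positive characteristic. It follows that a finitely bounded homogeneous structure can have exactly $\aleph_0$ reducts, and that it is undecidable whether it has finitely many. Moreover, naming one constant can raise the number of reducts from two to the continuum.
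\end{abstract}
\maketitle

\section{Introduction}

\subsection{Reducts and Thomas' conjecture.}
A \emph{reduct} of a structure $\Delta$ is a structure on the same domain whose relations are first-order definable in $\Delta$ without parameters. We identify interdefinable reducts and order them by definability. This gives a lattice $\Red(\Delta)$, with the pure set at the bottom and $\Delta$ at the top. For countable $\omega$-categorical $\Delta$, it is dual to the lattice of closed supergroups of $\Aut(\Delta)$~\cite{Hodges}.

Call a countable structure \emph{finitely homogeneous} iff it is homogeneous in a finite relational language. Thomas~\cite{Thomas91} conjectured that $\Red(\Delta)$ is then finite. This was confirmed for the order of the rationals~\cite{Cameron76}, the random graph and hypergraphs~\cite{Thomas91,Thomas96}, and the random ordered graph~\cite{BPP}. Linman and Pinsker~\cite{LP} found the 39 reducts of the random permutation, and entire classes of structures were treated in~\cite{Simon,Bodor}. Very recently, however, Carnevale, Feller, Karl and Pinsker~\cite{CFKP} refuted the conjecture, building on a structure of Bodirsky, Hubi\v{c}ka and Kone\v{c}n\'y~\cite{BHK} which has no precompact Ramsey expansion. They embed the power set of $\mathbb N$ into $\Red(\Delta)$ for a certain $\Delta$, without determining that lattice.

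\subsection{Lattices of reducts.}
Thomas' conjecture was a proposed partial answer to the following question.

\begin{prob}\label{prob:main}
Which lattices are of the form $\Red(\Delta)$ for a finitely homogeneous $\Delta$, and how can one tell from $\Delta$ whether this lattice is finite?
\end{prob}

To our knowledge, no infinite such lattice had been determined. In this paper we show that, up to a new least element, \emph{every} submodule lattice of a finitely generated module over a countable ring of positive characteristic occurs. For instance, the reducts can form a well-ordered chain of arbitrarily large countable length, and there can be infinitely many of them although no chain has more than four elements.

The second half of Problem~\ref{prob:main} becomes an algorithmic question for \emph{finitely bounded} structures, whose finite substructures are described by finitely many forbidden ones, called \emph{bounds}. We prove that it is undecidable. Hence no general procedure can carry out classifications like that of~\cite{LP}, or even recognize when the list of reducts is finite.

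\subsection{Constants and superpositions.}
Several of the known classifications concern structures built from simpler ones, by naming a constant~\cite{JZ} or by free superposition~\cite{BPP,LP}. In these cases the number of reducts stays finite. Naming a constant is known to destroy finiteness for the countable vector space over $\F_2$~\cite{BKS,BCS}, but that structure is not finitely homogeneous. We show that each of the two operations can destroy finiteness for finitely bounded homogeneous structures.

\subsection{Finite covers, encodings, and canonical functions.}
The proof has two independent halves.

In the first, we construct a group whose action on a permutation module simulates arbitrary linear operators. Submodules then become reducts of a finite cover by duality, a standard device~\cite{AZ} which is also used in~\cite{BCS,CFKP}. From~\cite{CFKP} we take the idea of a tree in which each level refers to a lower one. In place of their pair of trees we use a tree of $D$-sets, an object reminiscent of~\cite{AM}. This change allows us to compute all submodules.

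In the second half we remove the unwanted reducts, by making the elements of the cover the colours of a generic hypergraph. The relations on the colours are encoded by forbidden configurations, in the manner of Hrushovski (see~\cite{GJKMP}). Any permutation that does not preserve the hypergraph is then shown to erase edges, by means of canonical functions~\cite{BP,BPT}. The model for this last step is the treatment of Henson graphs and digraphs in~\cite{Thomas91,AK}.

\section{The Lattices of Reducts}\label{sect:results}

\subsection{The main theorem.}
Rings are associative and unital. A ring has \emph{positive characteristic} iff it is an algebra over $\Z_m:=\Z/m\Z$ for some $m\geq 2$; the zero ring is allowed. We write $\Sub(A)$ for the submodule lattice of a module $A$, and $\Id(S)$ for the lattice of two-sided ideals of a ring $S$. The lattice $\one\oplus\mathfrak L$ is obtained from $\mathfrak L$ by adding a new least element.

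\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $A$ be a finitely generated module over a countable ring of positive characteristic. Then there is a finitely homogeneous structure $\Xi$ with $\Red(\Xi)\cong\one\oplus\Sub(A)$.
\item Let $S$ be a finitely presented ring of positive characteristic. Then there is a finitely bounded homogeneous structure $\Xi$ with $\Red(\Xi)\cong\one\oplus\Id(S)$. Bounds for $\Xi$ can be computed from a presentation of $S$ over $\Z_m$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} is the combination of the next two results, in which $[\Delta_0,\Delta]$ denotes an interval of $\Red(\Delta)$.

\begin{thm}\label{thm:interval}
For $A$ as above, there are a finitely homogeneous $\Delta$ and a reduct $\Delta_0$ with $[\Delta_0,\Delta]\cong\Sub(A)$. For $S$ as above, one can compute a finitely bounded homogeneous $\Delta$ and a reduct $\Delta_0$ in a finite language with $[\Delta_0,\Delta]\cong\Id(S)$.
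\end{thm}

\begin{thm}\label{thm:transfer}
Let $\Delta$ be finitely homogeneous, and let $\Delta_0$ be a reduct of $\Delta$. Then there is a finitely homogeneous $\Xi$ with $\Red(\Xi)\cong\one\oplus[\Delta_0,\Delta]$. If $\Delta$ is finitely bounded and $\Delta_0$ has a finite language, then $\Xi$ is finitely bounded, and bounds for it can be computed from bounds for $\Delta$ and quantifier-free definitions of the relations of $\Delta_0$.
\end{thm}

\subsection{Consequences.}
For finitely homogeneous $\Delta$, the lattice $\Red(\Delta)$ is algebraic, and its compact elements are the reducts in a finite language. So there are countably many compact elements, and the top is one of them. In the distributive case these conditions are sufficient, up to the new least element.

\begin{cor}\label{cor:distributive}
Let $\mathfrak L$ be a distributive algebraic lattice with countably many compact elements and a compact top. Then $\one\oplus\mathfrak L$ is the lattice of reducts of a finitely homogeneous structure.
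\end{cor}

\begin{cor}\label{cor:spectrum}
The possible numbers of reducts of a finitely bounded homogeneous structure are precisely $1,2,3,\ldots$, $\aleph_0$ and $2^{\aleph_0}$.
\end{cor}

\begin{thm}\label{thm:undecidable}
No algorithm decides, given the bounds of a finitely bounded homogeneous structure, whether it has finitely many reducts. This holds even under the promise that the number of reducts is either $2$ or $2^{\aleph_0}$.
\end{thm}

\begin{thm}\label{thm:constant}
There is a finitely bounded homogeneous structure $\Xi$ with exactly two reducts such that the following have $2^{\aleph_0}$ reducts:
\begin{enumerate}
\item the expansion of $\Xi$ by any one constant;
\item the free superposition of $\Xi$ and the random $3$-uniform hypergraph.
\end{enumerate}
\end{thm}

The random $3$-uniform hypergraph itself has finitely many reducts~\cite{Thomas96}.

\subsection{Organization of the paper.}
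Section~\ref{sect:prelims} collects the tools. In Section~\ref{sect:proof} we prove Theorems~\ref{thm:interval} and~\ref{thm:transfer}. In Section~\ref{sect:counting} we derive the consequences and discuss what remains open.

\section{Preliminaries}\label{sect:prelims}

\subsection{Patterns.}
It is convenient to express finite homogeneity and finite boundedness in terms of orbits.

\begin{defn}
Let $G$ be an oligomorphic group on a countable set $X$. An \emph{$\ell$-pattern} on a finite set $V$ assigns to each $V'\subseteq V$ with $|V'|\leq\ell$ a $G$-orbit of maps $V'\to X$, compatibly with restrictions. A \emph{realization} is a map $V\to X$ whose restrictions lie in the assigned orbits. We call $G$ \emph{$\ell$-determined} iff any two realizations of an $\ell$-pattern lie in one orbit, and \emph{$\ell$-bounded} iff in addition every $\ell$-pattern has a realization.
\end{defn}

Both properties persist when $\ell$ is increased. The closure $\overline G$ is the automorphism group of a finitely homogeneous structure iff $G$ is $\ell$-determined for some $\ell$, and of a finitely bounded homogeneous structure iff $G$ is $\ell$-bounded for some $\ell$. Indeed, given $G$ and $\ell\geq 2$, take the orbits of $\ell$-tuples as relations; in the bounded case, bounds of size at most $\ell$ suffice. Given the structure, take $\ell\geq 3$ larger than the arities and the sizes of the bounds.

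\begin{lem}\label{lem:patterns}
Being $\ell$-determined and being $\ell$-bounded both pass from $G$ on $X$ to its action on any invariant set $Y\subseteq X^d$, and from $G$ on $X$ and $G'$ on $X'$ to $G\times G'$ on $X\times X'$.
\end{lem}
\begin{proof}
An $\ell$-pattern on $V$ for $Y$ induces an $\ell$-pattern on $V\times\{1,\ldots,d\}$ for $X$. Since $G$ is $\ell$-determined, the two have the same realizations. A pattern for the product is just a pair of patterns.
\end{proof}

\subsection{$D$-sets.}
Consider a finite unrooted tree whose inner vertices have degree three. For distinct leaves, write $ab|cd$ iff the path from $a$ to $b$ is disjoint from the path from $c$ to $d$. This relation determines the tree. By a \emph{$D$-set} we mean a set with a quaternary relation all of whose finite subsets arise in this way. Three distinct elements of a finite $D$-set determine an inner vertex, their \emph{median}.

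\begin{fact}[see {\cite{AN} or \cite[Section~6.3]{SS}}]\label{fact:D}
A set with a quaternary relation is a $D$-set iff all its subsets with at most five elements are.
\end{fact}

\subsection{Ramsey classes.}
We use the Ne\v{s}et\v{r}il--R\"odl theorem in the following form.

\begin{fact}[\cite{NR}; see also~\cite{HN}]\label{fact:NR}
Let $\mathcal K$ be a hereditary class of finite structures in a finite relational language which is closed under free amalgamation. For all linearly ordered members $A,B$ of $\mathcal K$ and all $r\geq 1$ there is a linearly ordered member $B'$ with the following property: for every $r$-colouring of the embeddings of $A$ into $B'$, some substructure of $B'$ isomorphic to $B$ is monochromatic.
\end{fact}

\section{The Proof}\label{sect:proof}

\subsection{Trees of $D$-sets.}
Fix a finite set $\Sigma$ of \emph{labels}, with an involution $\sigma\mapsto-\sigma$ and an element $0=-0$.

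\begin{defn}
A \emph{configuration} consists of \emph{nodes} and \emph{leaves}, with the following data.
\begin{enumerate}
\item The nodes form a meet-semilattice, possibly empty, in which the elements below any given node form a chain.
\item Every leaf belongs to one node, and the leaves at each node form a $D$-set. An \emph{arrow} at $u$ is an ordered pair $ab$ of distinct leaves at $u$. A \emph{triangle} at $u$ is an ordered triple of distinct leaves at $u$.
\item For nodes $u<u'$ there is an arrow $\pi(u,u')$ at $u$. For $u<u',u''$ we have $\pi(u,u')=\pi(u,u'')$ iff $u<u'\wedge u''$.
\item Every triangle $(a,b,c)$ at $u$ has a label $\lambda(a,b,c)\in\Sigma$ and points to a node $n(a,b,c)<u$. Transposing two entries negates $\lambda$ and preserves $n$. If $ab|cc'$, then replacing $c$ by $c'$ preserves both.
\end{enumerate}
The \emph{target} of a triangle $\tau$ at $u$ is the arrow $w(\tau):=\pi(n(\tau),u)$.
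\end{defn}

In a finite configuration, (4) says that $n$ depends only on the median, and $\lambda$ only on the median and a cyclic order of its three branches.

We view configurations as structures in a finite language. The functions are the meet, the node of a leaf, the two entries of $\pi$, and $n$; where undefined, they return their first argument. By Fact~\ref{fact:D}, a structure in this language is a configuration iff all its substructures generated by at most five elements are.

\begin{lem}\label{lem:closure}
Every element of the configuration generated by a finite set $X$ is generated by at most $14$ elements of $X$. The size of this configuration is bounded by a computable function of $|X|$.
\end{lem}
\begin{proof}
Let $N_0$ consist of the nodes in $X$, the nodes of the leaves in $X$, and their pairwise meets. It is closed under meets. Let $\Lambda_0$ consist of the leaves in $X$ and the entries of $\pi(u,u')$ for $u<u'$ in $N_0$. Add to $N_0$ the nodes $n(\tau)$ for triangles $\tau$ in $\Lambda_0$, obtaining $N_1$. Add to $\Lambda_0$ the entries of $\pi(u,u')$ for $u\in N_1\setminus N_0$ and $u<u'\in N_0$, obtaining $\Lambda_1$. Elements of these four sets need at most $2$, $4$, $12$ and $14$ generators respectively, so it suffices to show that $N_1\cup\Lambda_1$ is closed.

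Each node of $N_1$ lies weakly below a node of $N_0$. Hence the meet of two incomparable nodes of $N_1$ is in $N_0$, and any $\pi(u,u')$ with $u,u'\in N_1$ equals some $\pi(u,u'')$ with $u''\in N_0$. If $u\in N_1\setminus N_0$, then the meet of all nodes of $N_0$ above $u$ is strictly above $u$. So $\Lambda_1$ has only two leaves at $u$, and all its triangles lie in $\Lambda_0$.
\end{proof}

\begin{lem}\label{lem:ap}
The finite configurations have the amalgamation property.
\end{lem}
\begin{proof}
Let $B_0\subsetneq B_1$ and $B_0\subseteq B_2$. By induction, it suffices to find a configuration $B'$ with $B_0\subsetneq B'\subseteq B_1$ which embeds over $B_0$ into a finite extension of $B_2$.

Case 1: some node $x\in B_1\setminus B_0$ lies below a node of $B_0$. Let $u$ be the least node of $B_0$ above $x$. Let $B'$ consist of $B_0$, $x$, and the entries of $\pi(x,u)$. In $B_2$, insert a new node $x'$ immediately below $u$, with two new leaves $a,b$. Set $\pi(x',v):=ab$ for $v\geq u$, and $\pi(v,x'):=\pi(v,u)$ for $v<x'$.

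Case 2: Case~1 fails, and some leaf $a\in B_1\setminus B_0$ belongs to a node $u\in B_0$. Take $B':=B_0\cup\{a\}$. If $B_0$ has fewer than two leaves at $u$, send $a$ to a leaf of $B_2\setminus B_0$ at $u$, or to a new leaf if there is none. Otherwise, the unrooted tree of $B'$ at $u$ arises from that of $B_0$ by subdividing an edge and attaching $a$. This edge corresponds to a path in the unrooted tree of $B_2$ at $u$. Subdivide any edge of the path and attach a new leaf. Give the new inner vertex the values of $n$ and $\lambda$ found in $B'$.

Case 3: both cases fail. Let $x$ be a minimal node of $B_1\setminus B_0$, and take $B':=B_0\cup\{x\}$. If $B_0$ is empty, send $x$ to any node, adding one if necessary. Otherwise $x$ has an immediate predecessor $u\in B_0$. The arrow $z:=\pi(u,x)$ lies in $B_0$, and no node $v\in B_0$ has $\pi(u,v)=z$. Send $x$ to a node $v>u$ of $B_2$ with $\pi(u,v)=z$, adding such a node immediately above $u$ if there is none.
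\end{proof}

Let $M$ be the Fra\"iss\'e limit of the finite configurations, let $G:=\Aut(M)$, and let $\Omega$ be the set of arrows of $M$. The group $G$ is oligomorphic by Lemma~\ref{lem:closure}. An arrow generates only its two leaves and their node, so $G$ is transitive on $\Omega$. Since every label occurs on some triangle, each arrow is the target of a triangle with any given label.

\begin{lem}\label{lem:bounded}
$G$ is $140$-bounded on $M$, and hence on $\Omega$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:closure}, any five elements of a generated configuration involve at most $70$ generators. So two realizations of a $70$-pattern generate isomorphic configurations, and $G$ is $70$-determined.

Now take a $140$-pattern on $V$. For $T\subseteq V$ with $|T|\leq140$ it specifies a configuration $B_T$ generated by $T$, and inclusions induce embeddings. Let $B$ be the union of the $B_T$ with $|T|\leq14$, where elements of $B_T$ and $B_{T'}$ are identified iff they are equal in $B_{T\cup T'}$. Unions of three sets show that this is an equivalence relation, and by Lemma~\ref{lem:closure} every $B_T$ injects into $B$.

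For $|T|,|T'|\leq70$, the structures $B_T$ and $B_{T'}$ agree on their intersection, as both embed into $B_{T\cup T'}$. Any five elements of $B$ lie in such a $B_T$. Thus $B$ is a finite configuration. An embedding of $B$ into $M$ realizes the pattern on sets of size at most $70$, and hence realizes it entirely. The claim about $\Omega$ follows from Lemma~\ref{lem:patterns}.
\end{proof}

\subsection{Simulating operators.}
A \emph{$\Sigma$-group} is an abelian group $A$ on which every label acts as an endomorphism, such that $(-\sigma)v=-(\sigma v)$ and the label $0$ acts as zero. Write $\Sub(A)$ for its lattice of $\Sigma$-invariant subgroups. For a triangle $\tau=(a,b,c)$, put $\partial\tau:=ab+bc+ca\in\Z[\Omega]$.

\begin{defn}
Let $Q(A)$ be the quotient of $A\otimes\Z[\Omega]$ by the relations
\begin{align}
v\otimes(ab+ba)&=0,\label{eq:R1}\\
v\otimes\partial\tau&=\lambda(\tau)v\otimes w(\tau),\label{eq:R2}
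\end{align}
for all $v\in A$, arrows $ab$, and triangles $\tau$. The group $G$ acts on $Q(A)$ via $\Omega$.
\end{defn}

\begin{lem}\label{lem:normal}
Let $B\subseteq M$ be a finite configuration. Choose a base leaf $o_u$ at each node $u$ which has leaves in $B$. Then for each arrow $z$ of $B$, the element $v\otimes z$ of $Q(A)$ is a sum of terms $v'\otimes o_ua$ with $a\in B$. Moreover, $v\otimes z\neq0$ in $Q(A)$ for all $v\neq0$ and $z\in\Omega$.
\end{lem}
\begin{proof}
We define a homomorphism $\phi$ from the direct sum of copies of $A$ indexed by the arrows of $B$ to the direct sum indexed by the arrows $o_ua$. The definition is by induction on the nodes, from below. For distinct leaves $o=o_u,a,b$ at $u$, set
\begin{gather*}
\phi(v\otimes oa):=v\otimes oa,\qquad \phi(v\otimes ao):=-v\otimes oa,\\
\phi(v\otimes ab):=v\otimes ob-v\otimes oa+\phi\big(\lambda(o,a,b)v\otimes w(o,a,b)\big).
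\end{gather*}
These rules are consequences of~\eqref{eq:R1} and~\eqref{eq:R2}, which proves the first claim.

By construction, $\phi$ respects~\eqref{eq:R1}, and it respects~\eqref{eq:R2} for triangles containing a base leaf. Fix $v$, and let $\delta(\tau)$ be the difference of the two sides of~\eqref{eq:R2}. For distinct leaves $o,a,b,c$ at one node we have, modulo~\eqref{eq:R1},
\[
\delta(a,b,c)-\delta(o,b,c)+\delta(o,a,c)-\delta(o,a,b)=0.
\]
Indeed, the arrows at this node cancel. The expression is alternating in the four leaves, so we may assume $oa|bc$. Then the first two triangles have the same label and target, and so do the last two. Hence $\phi$ respects all relations supported in $B$.

If $v\otimes z=0$ in $Q(A)$, then this follows from the relations supported in some finite $B$. Choosing the first entry of $z$ as a base leaf and applying $\phi$, we get $v=0$.
\end{proof}

For $A'\in\Sub(A)$, let $Q[A']$ be the subgroup of $Q(A)$ generated by the elements $v\otimes z$ with $v\in A'$. The presentation gives $Q(A)/Q[A']=Q(A/A')$. So by Lemma~\ref{lem:normal}, we have $v\otimes z\in Q[A']$ iff $v\in A'$.

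\begin{prop}\label{prop:submodules}
The map $A'\mapsto Q[A']$ is an isomorphism from $\Sub(A)$ onto the lattice of $G$-invariant subgroups of $Q(A)$.
\end{prop}
\begin{proof}
We have just seen that it is an order embedding. Let $N\leq Q(A)$ be $G$-invariant. By transitivity, the subgroup $A':=\{v: v\otimes z\in N\}$ does not depend on $z\in\Omega$, and by~\eqref{eq:R2} it is $\Sigma$-invariant. Passing to $A/A'$, we may assume $A'=0$, and must show $N=0$.

Suppose $0\neq q\in N$. By Lemma~\ref{lem:normal}, $q=\sum v_a\otimes o_ua$, where $a$ ranges over the non-base leaves of a finite configuration $B$. Choose $a$ with $v_a\neq0$ whose node $u$ is maximal, and put $o:=o_u$. Let $B_0$ consist of the nodes of $B$ which are not strictly above $u$, together with all their leaves in $B$ except $a$. Both $B_0$ and $B_0\cup\{a\}$ are configurations, and all other non-zero terms of $q$ are supported in $B_0$.

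Extend $B_0\cup\{a\}$ by a leaf $a'$ at $u$, attached to the edge which ends in $a$. Give the new inner vertex the label $0$, and let it point to any node below $u$; if there is none, insert one as in Case~1 of Lemma~\ref{lem:ap}. Realize this extension in $M$. The map which fixes $B_0$ and sends $a$ to $a'$ is an isomorphism of configurations, so it extends to some $g\in G$. Since $\lambda(o,a,a')=0$, we obtain
\[
gq-q=v_a\otimes(oa'-oa)=v_a\otimes aa'\in N.
\]
Thus $v_a\in A'=0$, a contradiction.
\end{proof}

\subsection{Finite presentations.}
Let $S=\Z_m\langle x_1,\ldots,x_r\rangle/(\rho_1,\ldots,\rho_s)$, and let $\Sigma$ consist of the formal symbols $0,\pm x_1,\ldots,\pm x_r$. Left multiplication makes $S$ a $\Sigma$-group. Right multiplication on the coefficients then makes $Q(S)$ a $\Sigma$-group. So we can form $Q(Q(S))$, on which $G\times G$ acts.

\begin{prop}\label{prop:fp}
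The $(G\times G)$-invariant subgroups of $Q(Q(S))$ form a lattice isomorphic to $\Id(S)$. The map
\[
\Z_m[\Omega\times\Omega]\to Q(Q(S)),\qquad z\otimes z'\mapsto1\otimes z\otimes z',
\]
is surjective, and its kernel is generated by finitely many orbits, computable from the presentation.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:submodules} for the second factor, the invariant subgroups correspond to the subgroups of $Q(S)$ which are invariant under $G$ and under right multiplication. By the same proposition, these are the $Q[I]$ for two-sided ideals $I$. Surjectivity follows from~\eqref{eq:R2}.

Let $F_0$ be the quotient of $\Z_m[\Omega\times\Omega]$ by the following elements of the kernel, which form finitely many orbits:
\begin{enumerate}
\item[(a)] $y\otimes z$ and $z\otimes y$, where $z\in\Omega$, and $y$ is either $ab+ba$ or $\partial\tau$ with $\lambda(\tau)=0$;
\item[(b)] $\partial\tau\otimes w(\tau')-w(\tau)\otimes\partial\tau'$, where $\lambda(\tau)=\lambda(\tau')\in\{x_1,\ldots,x_r\}$.
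\end{enumerate}
To \emph{expand} a sum of arrows by $\sigma$ means to replace each arrow $z$ in it by $\partial\tau$, for some triangle $\tau$ with label $\sigma$ and target $z$. Let $p=\sigma_1\cdots\sigma_n$ be a word in the $x_i$, and let $z,z'\in\Omega$. Starting from $L_0:=z$, expand successively by $\sigma_1,\ldots,\sigma_n$ to get $L_1,\ldots,L_n$. Starting from $R_0:=z'$, expand successively by $\sigma_n,\ldots,\sigma_1$ to get $R_1,\ldots,R_n$. By~(b),
\[
L_i\otimes R_{n-i}=L_{i-1}\otimes R_{n-i+1}\quad\text{in }F_0.
\]
Hence $L_n\otimes z'=z\otimes R_n$, and this element does not depend on the choices made on either side. Denote it by $[p,z,z']$, and extend the notation linearly in all three arguments.

If $\lambda(\tau)=x_i$, then by definition
\begin{equation}\label{eq:bracket}
[p,\partial\tau,z]=[x_ip,w(\tau),z],\qquad[p,z,\partial\tau]=[px_i,z,w(\tau)].
\end{equation}
For $y$ as in~(a), we have $[p,y,z]=[p,z,y]=0$, as one sees by expanding $z$. Reversing triangles now gives~\eqref{eq:bracket} for the labels $-x_i$ as well.

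Let $F$ be the quotient of $F_0$ by all $[\rho_j,z,z']$. As $G\times G$ is transitive on $\Omega\times\Omega$, this adds one orbit of relations for each $j$. By~\eqref{eq:bracket}, $[p,z,z']$ vanishes in $F$ for every $p$ in the ideal generated by the $\rho_j$. Therefore $p\otimes z\otimes z'\mapsto[p,z,z']$ defines a homomorphism $Q(Q(S))\to F$. It is a left inverse of the natural surjection $F\to Q(Q(S))$, which is thus an isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:interval}.}\label{subsect:cover}
Let $H$ be an $\ell$-determined group on a set $Y$, and let $U\leq\Z_m[Y]$ be $H$-invariant. Put $C:=Y\times\Z_m$. The closure $\overline H$ acts on the first coordinate, and $f\in\Z_m^Y$ acts by $(y,\beta)\mapsto(y,\beta+f(y))$. By Lemma~\ref{lem:patterns}, $\overline H$ is the automorphism group of a finitely homogeneous structure $\Delta$ on $C$, which is finitely bounded if $H$ is $\ell$-bounded.

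Let $\Delta_0$ be the reduct of $\Delta$ with the following relations:
\begin{itemize}
\item the graph of $(y,\beta)\mapsto(y,\beta+1)$;
\item the preimages of the $H$-orbits on $Y^\ell$;
\item for each element $\sum_i c_iy_i$ of a set whose $H$-translates generate $U$, the set of tuples $((hy_i,\beta_i))_i$ with $h\in H$ and $\sum_ic_i\beta_i=0$.
\end{itemize}
Then $\Aut(\Delta_0)=U^\perp\rtimes\overline H$, where $U^\perp\leq\Z_m^Y$ is the annihilator of $U$. The closed groups between $\Aut(\Delta)$ and $\Aut(\Delta_0)$ are the groups $W\rtimes\overline H$ with $W\leq U^\perp$ closed and $H$-invariant. By Pontryagin duality, these $W$ are in order-reversing bijection with the invariant subgroups of $\Z_m[Y]$ containing $U$. Passing from groups to reducts reverses the order again. So $[\Delta_0,\Delta]$ is isomorphic to the lattice of $H$-invariant subgroups of $\Z_m[Y]/U$.

For the ring $S$, apply this to $H=G\times G$, $Y=\Omega\times\Omega$, and the kernel $U$ from Proposition~\ref{prop:fp}. Then $H$ is $140$-bounded by Lemmas~\ref{lem:patterns} and~\ref{lem:bounded}, and $\Delta_0$ has a finite language. The construction is effective, since orbits of tuples are described by configurations of computably bounded size.

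Now let $A$ be generated by $v_1,\ldots,v_k$ over a $\Z_m$-algebra $\{r_0,r_1,\ldots\}$. On $A^*:=\bigoplus_{n\geq0}A$ consider four endomorphisms: the two shifts, the projection to coordinate $0$, and the map which multiplies coordinate $n$ by $r_n$. Together with their negatives and zero, they make $A^*$ a $\Sigma$-group. Its invariant subgroups are exactly the $\bigoplus_nA'$ for submodules $A'$ of $A$. In particular, $A^*$ is generated as a $\Sigma$-group by $v:=(v_1,\ldots,v_k,0,\ldots)$. By~\eqref{eq:R2}, the map $\Z_m[\Omega]\to Q(A^*)$ sending $z$ to $v\otimes z$ is surjective. Take $H=G$, $Y=\Omega$, and the kernel of this map as $U$, and apply Proposition~\ref{prop:submodules}.\qed

\subsection{Encoding a structure in a hypergraph.}\label{subsect:encoding}
We turn to Theorem~\ref{thm:transfer}. Hypergraphs are $3$-uniform. A \emph{copy} of one hypergraph in another is an injection which sends edges to edges. Let $K_4^-$ be the hypergraph with four vertices and three edges.

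For $n\geq6$, subdivide the six edges of the complete graph on four vertices into paths of lengths $1,2,3,4,5,n$, and call the resulting graph $X_n$. Adding a private third vertex to each edge of $X_n$ gives a hypergraph $H_n$. Regard its vertices as a basis of a vector space over $\F_2$. Let $T_n$ be the hypergraph on the non-zero vectors whose edges are those of $H_n$ and all \emph{lines} $\{x,y,x+y\}$.

\begin{lem}\label{lem:gadgets}
Any two vertices of $T_n$ lie in an edge, and $T_n$ contains no copy of $K_4^-$. If there is a copy of $T_n$ in $T_{n'}$, then $n=n'$ and the copy fixes $H_n$ pointwise.
\end{lem}
\begin{proof}
Any two vertices lie on exactly one line. Call a pair \emph{heavy} iff it lies in two edges. An edge of $H_n$ contains three heavy pairs, whereas a line contains at most one. Each edge of $K_4^-$ contains two heavy pairs, so a copy of $K_4^-$ would lie in $H_n$. But no two edges of $H_n$ share a pair.

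For the same reason, a copy of $T_n$ in $T_{n'}$ maps $H_n$ into $H_{n'}$. The vertices of $X_n$ are those in at least two edges of $H_n$, so the copy maps $X_n$ into $X_{n'}$. It sends the four vertices of degree three onto those of $X_{n'}$, and each of the six paths onto one of the six paths. Since their lengths are distinct, the claim follows.
\end{proof}

Let $\Delta$ be finitely homogeneous with domain $C$, and let $\Delta_0=(C;R_1,R_2,\ldots)$ be a reduct, where $R_i$ has arity $k_i$. Choose distinct integers $n_i\geq\max(7,k_i)$, and distinguish a sequence of $k_i$ distinct edges of $H_{n_i}$.

\begin{defn}
A hypergraph whose edges are coloured by elements of $C$ is \emph{legal} iff
\begin{enumerate}
\item it contains no copy of $K_4^-$;
\item every copy of $T_6$ is monochromatic;
\item in every copy of $T_{n_i}$, the colours of the distinguished edges form a tuple in $R_i$.
\end{enumerate}
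\end{defn}

In each of the hypergraphs named here, every pair lies in an edge. So the finite legal hypergraphs are closed under free amalgamation. Let $\Theta$ be their Fra\"iss\'e limit, in the language with one ternary relation for each colour. Let $D$ be its domain and $E$ its set of edges.

The group $\Aut(\Delta_0)$ acts on colours and preserves legality. By uniqueness of the Fra\"iss\'e limit, each of its elements is induced by an automorphism of $(D;E)$. For a closed $H\leq\Aut(\Delta_0)$, let $\widehat H$ be the closed group of those automorphisms of $(D;E)$ which permute the colour classes according to an element of $H$.

\begin{lem}\label{lem:lift}
The map $H\mapsto\widehat H$ is an isomorphism from the lattice of closed subgroups of $\Aut(\Delta_0)$ onto the lattice of closed groups between $\Aut(\Theta)$ and $\Aut(D;E)$.
\end{lem}
\begin{proof}
Write $e\approx e'$ iff the edges $e,e'$ belong to a common copy of $T_6$. This implies that they have the same colour. Conversely, let $e,e'$ have the same colour. Choose an edge $e^*$ of that colour, disjoint from $e\cup e'$, such that no edge within $e\cup e'\cup e^*$ meets both $e^*$ and $e\cup e'$. A monochromatic $T_6$ is legal by Lemma~\ref{lem:gadgets}, and two disjoint edges of $H_6$ span no further edge of $T_6$. So $e\approx e^*\approx e'$ by homogeneity. It follows that every automorphism of $(D;E)$ permutes the colour classes.

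By Lemma~\ref{lem:gadgets}, any colouring of $T_{n_i}$ which gives the distinguished edges a tuple from $R_i$ is legal. So $R_i$ consists precisely of the tuples which occur in this way in $\Theta$. Hence the induced permutation of $C$ lies in $\Aut(\Delta_0)$.

We thus have a continuous surjection $\Aut(D;E)\to\Aut(\Delta_0)$ with kernel $\Aut(\Theta)$. It remains to show that a closed group $K$ containing the kernel has a closed image. Let $g\in\Aut(D;E)$ induce an element of the closure of this image. For each finite $B\subseteq D$, some $k\in K$ acts like $g$ on the colours occurring in $B$. By homogeneity, $g$ agrees on $B$ with an element of $\Aut(\Theta)k$. Hence $g\in K$.
\end{proof}

\subsection{Canonical behaviors with constants.}
Fix an edge $P$ of $\Theta$. A \emph{$P$-structure} is a finite legal hypergraph $B$ containing the coloured edge $P$, together with a linear order on $B\setminus P$. The \emph{type} of a three-element set $I\subseteq B$ is the isomorphism type over $P$ of the $P$-structure induced on $I\cup P$, with $I$ marked.

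\begin{lem}\label{lem:canonical}
For every $h\in\Sym(D)$ there is a function $\varepsilon$ from types to $\{0,1\}$ with the following property. Every $P$-structure $B$ has an embedding $\iota$ into $\Theta$, fixing $P$ pointwise, such that for all three-element $I\subseteq B$ we have $h(\iota(I))\in E$ iff $\varepsilon$ takes the value $1$ on the type of $I$.
\end{lem}
\begin{proof}
Fix $B$, and use only the finitely many colours occurring in it. Encode a $P$-structure as an ordered structure on the points outside $P$, recording the edges which meet $P$ by unary and binary relations. Without the orders, these structures form a hereditary class with free amalgamation in a finite language.

Apply Fact~\ref{fact:NR} successively to all substructures of $B\setminus P$ with one, two or three points, and embed the resulting $P$-structure into $\Theta$ over $P$. Colour a set $I_0$ of at most three points outside $P$ by the family of all $P_0\subseteq P$ with $h(I_0\cup P_0)\in E$. We obtain an embedding $\iota$ and a function $\varepsilon$ which work for $B$.

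So the functions $\varepsilon$ which work for a given $B$ form a non-empty closed subset of a power of $\{0,1\}$. Any two $P$-structures embed into a third, and the lemma follows by compactness.
\end{proof}

\begin{prop}\label{prop:erase}
Let $K\supseteq\Aut(\Theta)$ be a closed group which does not preserve $E$. Then $K=\Sym(D)$.
\end{prop}
\begin{proof}
Call a colour \emph{erasable} iff every finite $B\subseteq D$ containing an edge of this colour is sent by some element of $K$ to a set with fewer edges. If all colours are erasable, then $K$ sends every finite set to a set without edges. Any bijection between two such sets extends to an automorphism of $\Theta$, so $K=\Sym(D)$. Suppose therefore that a colour $c$ is not erasable.

Some $k\in K$ sends an edge to a non-edge $\{p,x,y\}$. Choose $z$ such that $\{p,x,z\}$ and $\{p,y,z\}$ are edges of colour $c$. As $K_4^-$ is forbidden, $h:=k^{-1}$ sends one of these two edges to a non-edge. Call that edge $P$, and let $\varepsilon$ be given by Lemma~\ref{lem:canonical}.

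Say that the type of a triple $I$ is \emph{bad} iff either $I$ is a non-edge and $\varepsilon$ has value $1$, or $I$ is an edge of non-erasable colour and $\varepsilon$ has value $0$. The type of $P$ is bad. An \emph{anchor} of $I$ is an edge within $I\cup P$ which meets both $I\setminus P$ and $P\setminus I$. A bad type is \emph{minimal} iff it minimizes $|I\cap P|$ and, subject to this, the number of anchors.

Let $I$ have a minimal bad type. Let $J\subseteq I$ consist of $I\cap P$ and the points of $I$ which lie in anchors. Given any finite legal extension $B$ of $I$, form its free amalgam with $I\cup P$ over $I$, and extend the order of $I\setminus P$ to $B\setminus P$. Then the following hold for triples $I'\subseteq B$.
\begin{enumerate}
\item[(i)] If $I'$ has bad type, then this type is minimal and $J\subseteq I'$.
\item[(ii)] If $I$ and $I'$ are non-edges, $J\subseteq I'$, and the increasing bijection from $I\setminus P$ to $I'\setminus P$ fixes $J\setminus P$ pointwise, then $I'$ has the type of $I$.
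\end{enumerate}
For~(i), note that $I'\cap P\subseteq I\cap P$, so these sets are equal by minimality. By freeness, every anchor of $I'$ is then an anchor of $I$. By minimality again, $I'$ has all the anchors of $I$. For~(ii), the edges within $I'\cup P$ are just $P$ and the anchors of $I$, and these lie within $J\cup P$.

We claim that $I$ is an edge. Otherwise, write $I=\{p,x,y\}$ so that $J$ is empty, equals $\{x\}$, or contains $\{x,y\}$. Define $B=I\cup\{z\}$ as follows.
\begin{itemize}
\item If $J=\emptyset$, let $B$ have no edges.
\item If $J=\{x\}$, put $z$ immediately after $y$ in the order, and let the only edge be $\{p,y,z\}$, with colour $c$.
\item If $J\supseteq\{x,y\}$, let the edges be $\{p,x,z\}$ and $\{p,y,z\}$, both with colour $c$.
\end{itemize}
In each case, consider the three triples of $B$ which contain $p$. Those which are non-edges have the type of $I$, by~(ii). Those which are edges have colour $c$ and do not contain $J$, so their types are not bad, by~(i). Hence $\varepsilon$ has value $1$ on all three, and $h(\iota(B))$ contains a copy of $K_4^-$. This contradiction proves the claim.

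Thus every minimal bad type is the type of an edge. Let $c'$ be the colour of $I$, which is not erasable. Let $B\subseteq D$ be any finite set with an edge of colour $c'$, and identify that edge with $I$ in the construction above. By~(i), no non-edge of $B$ has bad type. So $h\circ\iota$ sends all non-edges of $B$, as well as the edge $I$, to non-edges. The restriction of $\iota$ to $B$ extends to an automorphism of $\Theta$. Hence $c'$ is erasable, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}.}
Let $H:=\Aut(\Delta)$, and choose $\ell\geq2$ such that $H$ is $\ell$-determined. Two injective tuples in $D$ lie in one $\widehat H$-orbit iff they induce the same hypergraph and their tuples of edge colours lie in one $H$-orbit. Since $\ell$ edges involve at most $3\ell$ points, $\widehat H$ is oligomorphic and $3\ell$-determined. So $\widehat H=\Aut(\Xi)$ for a finitely homogeneous $\Xi$.

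By Lemma~\ref{lem:lift} and Proposition~\ref{prop:erase}, the closed supergroups of $\widehat H$ other than $\Sym(D)$ correspond to the closed groups between $\Aut(\Delta)$ and $\Aut(\Delta_0)$. Hence $\Red(\Xi)\cong\one\oplus[\Delta_0,\Delta]$.

Suppose now that $H$ is $\ell$-bounded and that $\Delta_0$ has a finite language. Let $\ell'\geq3\ell$ exceed the sizes of $T_6$ and of all $T_{n_i}$. An $\ell'$-pattern for $\widehat H$ on a set $V$ specifies an equivalence relation on $V$, a hypergraph on the quotient, and an $\ell$-pattern for $H$ on its set of edges. A realization of the last pattern colours the hypergraph. On any $\ell'$ points, this colouring is an $H$-translate of a legal one, so it is legal. Embedding it into $\Theta$ realizes the given pattern. Thus $\widehat H$ is $\ell'$-bounded. Its orbits on $\ell'$-tuples, and hence bounds for $\Xi$, can be listed using the description above.\qed

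\section{Counting Reducts}\label{sect:counting}

\subsection{Proofs of the corollaries.}

\begin{proof}[Proof of Corollary~\ref{cor:distributive}]
By a theorem of Bergman (see~\cite{GW} for a proof), every such $\mathfrak L$ is the ideal lattice of a unital algebra $S$ of countable dimension over any given field. Take the field $\F_2$. The ideals of $S$ are the submodules of the cyclic $(S\otimes S^{\mathrm{op}})$-module $S$, so Theorem~\ref{thm:main}(1) applies.
\end{proof}

In particular, every countable ordinal of the form $\alpha+2$ is a lattice of reducts. For another example, apply Theorem~\ref{thm:main}(1) to a two-dimensional vector space over $\F_2(t)$. This gives $\aleph_0$ reducts, with no chain of more than four.

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
A pure set has one reduct. Apply Theorem~\ref{thm:main}(2) to $\F_2[t]/(t^n)$ for $n\geq0$, to $\F_2[t]$, and to the free algebra $\F_2\langle s,t\rangle$. This gives $n+2$, $\aleph_0$ and $2^{\aleph_0}$ reducts respectively. For the last value, note that distinct subsets of $\{st^ns:n\geq1\}$ generate distinct ideals.

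Conversely, identify a reduct with the set of relations it defines. The reducts of a finitely homogeneous structure then form a closed subset of the Cantor space, so there are either countably many or $2^{\aleph_0}$ of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:undecidable}.}
By the Novikov--Boone theorem~\cite{Rotman}, there is a finitely presented group $\Gamma$ with undecidable word problem. For a word $g$, let $S_g$ be obtained from the group algebra $\F_2[\Gamma]$ by adjoining non-commuting variables $x,y$ subject to $x(g-1)y=1$.

If $g=1$ in $\Gamma$, then $S_g=0$. Otherwise $g-1$ has infinite rank on the direct sum of countably many copies of $\F_2[\Gamma]$. Then there are linear maps $x,y$ on this space which satisfy the relation, and so $S_g\neq0$.

The finitely presented algebra $S_g\otimes\F_2\langle s,t\rangle$ therefore has one ideal in the first case. In the second it has $2^{\aleph_0}$ ideals of the form $S_g\otimes I$. From its presentation, Theorem~\ref{thm:main}(2) computes the bounds of a structure with two reducts if $g=1$, and with $2^{\aleph_0}$ reducts otherwise.\qed

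\subsection{Proof of Theorem~\ref{thm:constant}.}
Let $\Delta$ be the structure on $C=Y\times\Z_2$ built in Section~\ref{subsect:cover} from $S=\F_2\langle s,t\rangle$, and put $H:=\Aut(\Delta)$. There are $2^{\aleph_0}$ closed $H$-invariant subgroups $W\leq\Z_2^Y$. Construct $\Theta$ and $\Xi$ with $\Delta_0:=\Delta$. Then $\Xi$ is finitely bounded and has two reducts.

(1) Fix $a\in D$. Let the \emph{link} be the coloured graph on $D\setminus\{a\}$ in which $\{x,y\}$ is an edge of colour $c$ iff $\{a,x,y\}$ is. It is triangle-free. Given a finite $B\ni a$, add a point $x$ and arbitrarily coloured edges $\{a,x,y\}$, where $y$ ranges over an independent set of the link in $B$.

The result is legal. All edges through $x$ contain $a$, so $x$ lies in no copy of any $T_n$. For the same reason, a copy of $K_4^-$ through $x$ would have $a$ in all three edges, which contradicts independence. Hence the link is the Fra\"iss\'e limit of the triangle-free graphs with edges coloured by $C$, and every permutation of $C$ is induced by an automorphism of the underlying graph.

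For each $W$, consider the permutations of $D$ which fix $a$, preserve this graph, and act on its colours by an element of $W\rtimes H$. They form a closed supergroup of $\Aut(\Xi,a)$ which determines $W$.

(2) Let $(\Theta,E')$ be the Fra\"iss\'e limit of the finite legal hypergraphs with an arbitrary second set $E'$ of triples. Every element of $H$ is induced by a permutation preserving $E$ and $E'$. So $(\Xi,E')$ is homogeneous, and it is the free superposition in question.

Give each $e\in E$ a new colour $(y,\beta)$, where $y$ is the first coordinate of its old colour, and $\beta=1$ iff $e\in E'$. For each $W$, the automorphisms of $\Xi$ which permute the new colour classes according to an element of $W\rtimes H$ form a closed supergroup $K_W$ of $\Aut(\Xi,E')$.

Given $f\in\Z_2^Y$, change membership in $E'$ for exactly those edges whose new colour $(y,\beta)$ has $f(y)=1$. The resulting structure has the same extension property as $(\Theta,E')$, so it is isomorphic to it. Hence some automorphism of $\Theta$ acts on the new colours as $f$. It belongs to $K_W$ iff $f\in W$, so the groups $K_W$ are distinct.\qed

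\subsection{Discussion.}
Theorem~\ref{thm:interval} exhausts the possibilities of the covers in Section~\ref{subsect:cover}. Indeed, the $H$-invariant subgroups of any $\Z_m[Y]/U$ are the submodules of a finitely generated module over $\Z_m[H_0]$, where $H_0$ is a countable dense subgroup of $H$. We do not obtain a full answer to the first half of Problem~\ref{prob:main}, however. The lattices in Theorem~\ref{thm:main} are modular and have a single atom, whereas that of the random permutation~\cite{LP} has neither property.

\begin{prob}
Let $\mathfrak L$ be an algebraic lattice with countably many compact elements and a compact top. Must $\one\oplus\mathfrak L$ be the lattice of reducts of a finitely homogeneous structure?
\end{prob}

By Theorem~\ref{thm:transfer}, it would suffice to realize $\mathfrak L$ as an interval $[\Delta_0,\Delta]$.

Our results also leave open Thomas' conjecture in the setting of~\cite{LP}, where the structure itself is Ramsey. We applied Ramsey theory only to $\Theta$, in which every colour is named and whose language is infinite.

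\begin{prob}
Does every finitely homogeneous Ramsey structure have only finitely many reducts?
\end{prob}

\end{document}
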